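\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage[T1]{fontenc}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{df}[theo]{Definition}
\newtheorem{lemme}[theo]{Lemma}
\newtheorem{Rem}[theo]{Remark}
\newcommand{\CQFD}{\hfill $\square$}
\newcommand{\ind}{\mathbf{1}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\ee}{\mathbb{E}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Weighted random balls: maximal domain and uniform convergence in the stable limit theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Poisson balls in $\real^d$ whose radii have a power law of index $\beta$ and whose weights are attracted by an $\alpha$-stable law. Breton and Dombry proved that the rescaled total weight converges, in finite-dimensional distributions on a certain space of measures, to a self-similar stable field. We show that convergence holds exactly at the measures where the limit is defined. We then decide when it is uniform over \emph{every} class of measures on which the limit is tight. This happens if and only if $\alpha<2$ and either $\beta>\alpha(d-1)$ or the radii have a density bounded by $Cr^{-1-\beta}$. For $\alpha=2$, weights with enough moments and classes supported in a bounded set, it happens if and only if $\beta\ge 2d-1$.
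\end{abstract}

\section*{Introduction}

This paper deals with the stable scaling limit of the weighted random balls model. Balls are placed in $\real^d$ by a Poisson process. Their radii follow a power law of index $\beta$, and their weights are attracted by an $\alpha$-stable law. A signed measure $\mu$ receives the amount $m\mu(B)$ from a ball $B$ of weight $m$. When many balls are visible at the scale of observation, the fluctuations of the total amount are described by a self-similar $\alpha$-stable field $Z$. We ask for which measures this is true, and over which classes of measures it is true uniformly.

In dimension one, such limits arose in the study of network traffic, in the work of Mikosch, Resnick, Rootz\'en and Stegeman \cite{MRRS} and of Kaj and Taqqu \cite{KT}. Spatial models without weights were treated by Kaj, Leskel\"a, Norros and Schmidt \cite{KLNS} and by Bierm\'e, Estrade and Kaj \cite{BEK}. The general weighted result is Theorem 2.4 of Breton and Dombry \cite{BD}. It gives convergence of finite-dimensional distributions ({\it f.d.d.}) on a space $\cM_{\alpha,\beta}$, which is defined by a condition stronger than the existence of $Z(\mu)$. Tightness is left open in \cite[Remark 2.10]{BD}.

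Several functional versions followed. When zooming out, Breton and Dombry \cite{BD2} obtained convergence for finite-dimensional families of densities satisfying increment bounds, and convergence in the space of distributions. Breton and Gobard \cite{BG} treated some infinite-dimensional sets of measures. Bierm\'e, Durieu and Wang \cite{BDW} proved convergence in spaces of tempered distributions, for both zooms and for anisotropic grains. Each of these results concerns particular classes of test measures.

The strongest statement one can hope for is that convergence holds wherever its limit makes sense. For single measures we prove this without any further assumption (Theorem~\ref{theo:fdd}). For classes of measures, the statement is that convergence is uniform on every class on which $Z$ is tight. Our main result, Theorem~\ref{theo:main}, characterizes the models for which it is true. They include all non-Gaussian models with $d=1$, and all non-Gaussian zoom-out models with $d=2$. In the Gaussian case the statement is false, but Theorem~\ref{theo:gauss} shows that a local version has the threshold $\beta=2d-1$. We also confirm the conjecture of \cite{BD} that $\cM_{\alpha,\beta}$ is trivial unless $d-1<\beta<\alpha d$.

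Section~\ref{sec:model} sets up the model, Section~\ref{sec:result} states the results, and Section~\ref{sec:proof} contains the proofs.

\section{The weighted random balls model}
\label{sec:model}

Let $B(x,r)$ be the open Euclidean ball with center $x$ and radius $r$. The radii are governed by a measure $F$ on $(0,\infty)$ such that
\begin{equation}\label{eq:F}
\int r^dF(dr)<\infty,\qquad F((r,\infty))\sim C_\beta\beta^{-1}r^{-\beta},
\end{equation}
where $C_\beta>0$. In the \emph{zoom-out} case, $\beta>d$, the equivalence holds as $r\to\infty$, and the scaling parameter $\rho$ tends to $0$. In the \emph{zoom-in} case, $0<\beta<d$, the equivalence holds as $r\to0$, and $\rho\to\infty$. Thus $\beta\ne d$ throughout. Condition \eqref{eq:F} is weaker than the density assumption of \cite{BD}.

The law $G$ of the weights is in the normal domain of attraction of a stable law of index $\alpha\in(1,2]$. That is, as $u\to0$,
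\begin{equation}\label{eq:G}
\Psi_G(u):=\int(e^{ium}-1-ium)G(dm)=-\psi(u)+o(|u|^\alpha),
\end{equation}
where $\psi(u)=\sigma^\alpha|u|^\alpha(1-ib\sgn(u)\tan(\pi\alpha/2))$, $\sigma>0$ and $|b|\le1$. For $\alpha=2$, this means that $G\neq\delta_0$ has a finite second moment. In all cases $G(|m|>t)\le Ct^{-\alpha}$, see \cite[XVII.5]{Feller}.

Let $F_\rho$ be the image of $F$ under $r\mapsto\rho r$, and let $\mathcal N_\rho$ be a Poisson measure with intensity $\lambda(\rho)\,dx\,F_\rho(dr)G(dm)$. For $\mu$ in the space $\cM$ of finite signed measures on $\real^d$, put
$$
M_\rho(\mu)=\int m\,\mu(B(x,r))\,\mathcal N_\rho(dx,dr,dm),\qquad
X_\rho(\mu)=\frac{M_\rho(\mu)-\ee M_\rho(\mu)}{n}.
$$
As in \cite[Theorem 2.4]{BD}, we assume
$$
n=n(\rho):=(\lambda(\rho)\rho^\beta)^{1/\alpha}\longrightarrow\infty ,
$$
and we only consider values of $\rho$ with $n\ge1$.

Set $\nu(dr)=C_\beta r^{-1-\beta}dr$ and $\nu_\rho=\rho^{-\beta}F_\rho$, so that $\lambda(\rho) F_\rho=n^\alpha\nu_\rho$. The two conditions in \eqref{eq:F} give $F((r,\infty))\le Cr^{-\beta}$ for all $r>0$. Hence
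\begin{equation}\label{eq:tail}
\nu_\rho([r,\infty))\le Cr^{-\beta}\quad(r,\rho>0),\qquad \nu_\rho\to\nu\ \text{ vaguely on }(0,\infty).
\end{equation}
The limit field is
$$
Z(\mu)=\int\mu(B(x,r))\,M_\alpha(dx,dr),
$$
where $M_\alpha$ is an $\alpha$-stable random measure with control measure $\sigma^\alpha dx\,\nu(dr)$ and skewness $b$, see \cite{ST}.

The letters $c,C$ denote positive constants which may change from line to line. They never depend on $\rho$.

\section{Results}
\label{sec:result}

\subsection{The maximal space of measures}

For $\mu\in\cM$, let
$$
\gamma_\mu(r)=\int_{\real^d}|\mu(B(x,r))|^\alpha dx,\qquad
[\mu]=\Big(\int\gamma_\mu\,d\nu\Big)^{1/\alpha}.
$$
The integral $Z(\mu)$ exists exactly on the space
$$
\cE=\{\mu\in\cM:[\mu]<\infty\}.
$$
The subspace $\cM_{\alpha,\beta}$ of \cite{BD} consists of the measures with $\gamma_\mu(r)\le C(r^p\wedge r^q)$ for some $0<p<\beta<q$.

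\begin{prop}\label{prop:space}
The spaces $\cE$ and $\cM_{\alpha,\beta}$ are different from $\{0\}$ if and only if $d-1<\beta<\alpha d$. In this range, $\cE$ is a Banach space for the norm $|\mu|(\real^d)+[\mu]$, and $\cM_{\alpha,\beta}$ is meagre in $\cE$.
\end{prop}

\begin{theo}\label{theo:fdd}
The fields $X_\rho$ converge to $Z$ in f.d.d. on $\cE$. If $\mu\in\cM\setminus\cE$, then $|X_\rho(\mu)|\to\infty$ in probability.
\end{theo}

\subsection{Uniform limit theorems}

In the rest of this section, $d-1<\beta<\alpha d$. A \emph{class} is a countable subset $\cC$ of $\cE$. Countability spares us the choice of separable versions. We write $\|Y\|_\cC=\sup_{\mu\in\cC}|Y(\mu)|$, and weak convergence in $\ell^\infty(\cC)$ is understood as in \cite[Section 1.5]{VW}.

\begin{df}
A class $\cC$ is \emph{admissible} if $(Z(\mu))_{\mu\in\cC}$ has a version which is a tight random element of $\ell^\infty(\cC)$. It is a \emph{convergence class} if, in addition, $X_\rho$ converges weakly in $\ell^\infty(\cC)$ to this version.
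\end{df}

\subsubsection{Arbitrary classes}

\begin{theo}\label{theo:main}
Fix any $F$, $G$ and $\lambda$ as in Section~\ref{sec:model}. The following are equivalent.
\begin{description}
\item{i)} Every admissible class is a convergence class.
\item{ii)} We have $\alpha<2$, and either $\beta>\alpha(d-1)$, or $F(dr)\le Cr^{-1-\beta}dr$ on $(0,\infty)$ for some $C$.
\end{description}
When they hold, there is a constant $C$ such that, for every class $\cC$ and every $\rho$,
\begin{equation}\label{eq:comp}
\ee\|X_\rho\|_\cC\le C\,\ee\|Z\|_\cC .
\end{equation}
\end{theo}

\begin{Rem}{\rm
Under {\it ii)}, no condition on entropy, smoothness or support is imposed on the class, and admissibility is necessary by definition. The theorem applies in particular to any separable Banach space which carries $Z$ and the $X_\rho$, and whose norm is a supremum over a class.}
\end{Rem}

\begin{Rem}{\rm
For $\alpha<2$, the inequality $\beta>\alpha(d-1)$ is automatic if $d=1$, and also if $d=2$ in the zoom-out case. The density bound in {\it ii)} is a familiar working assumption, see \cite{BCG}. The theorem shows that it cannot be relaxed at all when $\beta\le\alpha(d-1)$. In that range, the hypotheses of \cite{BD} alone do not imply {\it i)}, since they allow integrable peaks of the density.}
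\end{Rem}

For Sobolev balls the answer is explicit and needs no extra condition on $F$. Let $U=(0,1)^d$, $s>0$, $1<q<\infty$ and $p=q/(q-1)$. Let $H^{s,q}$ be the Bessel potential space. Let $\cC_{s,q}$ be a countable subset of $\{\varphi\in C_c^\infty(U):\|\varphi\|_{H^{s,q}}\le1\}$ which is dense in this set for the uniform norm. We identify $\varphi$ with $\varphi(y)dy$.

\begin{prop}\label{prop:sob}
Let $\alpha<2$ and $d<\beta<\alpha d$. If
$$
s>\frac\beta\alpha-\frac d{\max(p,\alpha)},
$$
then $\cC_{s,q}$ is a convergence class. Otherwise it is not admissible.
\end{prop}

This gives the exact local Sobolev order of the distributional convergence proved in \cite{BD2,BDW}.

\subsubsection{Local classes in the Gaussian case}

A class is \emph{local} if its members are supported in a common bounded set.

\begin{theo}\label{theo:gauss}
Let $\alpha=2$.
\begin{description}
\item{i)} If $\beta\ge2d-1$ and $G$ has a finite moment of some order larger than $2\beta/(\beta-d)$, then every admissible local class is a convergence class.
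\item{ii)} If $\beta<2d-1$, this conclusion fails for every $F$, $G$ and $\lambda$.
\item{iii)} If $\beta>d$ and $G$ has an infinite absolute moment of some positive order smaller than $2\beta/(\beta-d)$, it fails for $\lambda(\rho)=\rho^{-\beta}\log(1/\rho)$.
\end{description}
\end{theo}

\begin{Rem}{\rm
For the unweighted model $G=\delta_1$ of \cite{KLNS,BEK}, the condition $\beta\ge2d-1$ is thus necessary and sufficient. For $\beta\ge 2d-1$, we do not decide the case where the moments of $G$ cease to be finite exactly at the order $2\beta/(\beta-d)$.}
\end{Rem}

\section{Proofs of the results}
\label{sec:proof}

We write $h(x,r)=\mu(B(x,r))$. For a finite class $\cA$, the same letter denotes the vector $(\mu(B(x,r)))_{\mu\in\cA}$. The \emph{envelope} of a class is $h^*(x,r)=\sup_\mu|\mu(B(x,r))|$. A prime on a field denotes an independent copy. The image of $\mu$ under $z\mapsto y+az$ is denoted by $\mu^{y,a}$, so that
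\begin{equation}\label{eq:scale}
\gamma_{\mu^{y,a}}(ar)=a^d\gamma_\mu(r),\qquad[\mu^{y,a}]=a^{(d-\beta)/\alpha}[\mu].
\end{equation}
We fix $m_0>0$ with $G(|m|>m_0)>0$.

\subsection{Preliminary lemmas}

The first lemma writes one ball as a superposition of balls whose radii are spread out. It is a reproducing formula of Calder\'on type, combined with the usual interpolation argument for spherical averages.

\begin{lemme}\label{lem:dec}
There are a bounded function $w$ on $[1,2]$ and functions $k_j$, $j\ge0$, supported in $\{|y|\le3\}$, with the following properties. For $1\le p\le2$ and $g\in L^p(\real^d)$,
\begin{equation}\label{eq:k}
\|k_j\|_1+\|k_j\|_2^2\le C2^{-j},\qquad
\|k_j*g\|_p\le C2^{-j(d-(d-1)/p)}\|g\|_p .
\end{equation}
For $\mu\in\cM$ and $r>0$, we have $h(\cdot,r)=\sum_jh_j(\cdot,r)$ in $L^1(\real^d)$, where
\begin{equation}\label{eq:hj}
h_j(x,r)=2^{jd}\int_1^2\!\int_{\real^d}w(s)k_j(y)\,h(x-ry,2^{-j}rs)\,dy\,ds .
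\end{equation}
\end{lemme}

\noindent{\bf Proof.}
Let $B=B(0,1)$. Choose a polynomial $w$ with $|B|\int_1^2w(s)s^dds=1$ and $\int_1^2w(s)s^{d+i}ds=0$ for $1\le i\le d$. The function $\phi=\int_1^2w(s)\ind_{B(0,s)}ds$ has integral one and vanishing moments of orders $1,\dots,d$. Put
$$
\phi_j=2^{jd}\phi(2^j\cdot),\qquad k_0=\phi_1*\ind_B,\qquad k_j=(\phi_{j+1}-\phi_{j-1})*\ind_B\quad(j\ge1).
$$
Then $\sum_{j\le J}\phi_j*k_j=\phi_J*\phi_{J+1}*\ind_B\to\ind_B$ in $L^1$. Dilating by $r$ and convolving with $\mu$ gives the expansion.

The $k_j$ are uniformly bounded and vanish at distance more than $2^{2-j}$ from the unit sphere. This gives the first bound in \eqref{eq:k}, and the second for $p=1$. The classical estimate $|\widehat{\ind_B}(\xi)|\le C|\xi|^{-(d+1)/2}$ gives, for $j\ge1$,
$$
|\widehat{k_j}(\xi)|\le C\big(1\wedge|2^{-j}\xi|^{d+1}\big)|\xi|^{-(d+1)/2}\le C2^{-j(d+1)/2}.
$$
This is the case $p=2$. The Riesz--Thorin theorem gives the other cases.
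\CQFD

\medskip
We shall combine \eqref{eq:hj} with the following consequence of \eqref{eq:tail}. For $g\ge0$,
\begin{equation}\label{eq:transport}
\int\!\!\int_1^2g(2^{-j}rs)\,ds\,\nu_\rho(dr)
\le\int g(u)\,\nu_\rho([2^{j-1}u,2^ju])\frac{2\,du}u
\le C2^{-j\beta}\!\int g\,d\nu .
\end{equation}

The next lemma recalls two standard bounds, of L\'evy and Bennett type.

\begin{lemme}\label{lem:poisson}
Let $Y$ be a compensated Poisson integral in a finite-dimensional normed space, with L\'evy measure $\Pi$.
\begin{description}
\item{i)} For $t>0$, $\pp(\|Y\|>t/2)\ge\frac14\big(1-e^{-\Pi(\|y\|>t)}\big)$.
\item{ii)} If $Y$ is real, $\Pi$ is supported in $[-A,A]$ and $\ee Y^2\le vA^2$ with $0<v<1$, then $\ee\exp\big(\pm\log(1/v)\,Y/A\big)\le e$.
\end{description}
\end{lemme}

\noindent{\bf Proof.}
Condition on the event that $Y-Y'$ has a jump of norm larger than $t$, and choose one such jump at random. Changing its sign preserves the law and moves the sum by more than $2t$. So $\|Y-Y'\|>t$ with conditional probability at least $1/2$, which gives {\it i)}. For {\it ii)}, use the exponential formula and $e^{tu}-1-tu\le u^2e^t$, valid for $|u|\le1$ and $t\ge0$.
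\CQFD

\medskip
We use the following criterion \cite[Theorems 1.5.4 and 1.5.6]{VW}. Bounded processes converge weakly in $\ell^\infty(\cC)$ to a tight limit if and only if their f.d.d. converge and, for each $\eta>0$, there is a finite partition of $\cC$ for which the largest oscillation on a cell exceeds $\eta$ with probability asymptotically less than $\eta$.

If $\cC$ is admissible, then $\ee\|Z\|_\cC<\infty$ because $\alpha>1$, see \cite[Chapters 3 and 5]{LT}. Apply the criterion to $Z$ itself and use dominated convergence. For each $\eta>0$ we obtain a finite partition of $\cC$ such that
\begin{equation}\label{eq:part}
\ee\|Z\|_{\Delta}\le\eta,\qquad \Delta=\{\mu_1-\mu_2:\ \mu_1,\mu_2\text{ in the same cell}\}.
\end{equation}
In the other direction, a union of finite classes $\cA_k$ with $\sum_k\ee\|Z\|_{\cA_k}<\infty$ is admissible, since $Z$ then lies almost surely in the separable space $c_0$.

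\begin{lemme}\label{lem:transfer}
Let $\mathcal L$ be a linear subspace of $\cE$ on which $X_\rho\to Z$ in f.d.d. Suppose that
\begin{equation}\label{eq:weakcomp}
\lim_{t\to\infty}\ \sup_\rho\ \sup_{\cA\subset\mathcal L\ \mathrm{finite}}\pp\big(\|X_\rho\|_\cA>t\,\ee\|Z\|_\cA\big)=0 .
\end{equation}
Then every admissible class $\cC\subset\mathcal L$ is a convergence class.
\end{lemme}

\noindent{\bf Proof.}
By monotone convergence, \eqref{eq:weakcomp} extends to countable $\cA$. Taking $\cA=\cC$ shows that $X_\rho$ is almost surely bounded on $\cC$. Taking $\cA=\Delta$ from \eqref{eq:part}, with $\eta$ small, verifies the criterion.
\CQFD

\subsection{Proofs of Proposition \ref{prop:space} and Theorem \ref{theo:fdd}}

\noindent{\bf Proof of Proposition \ref{prop:space}.}
Let $\mu\in\cM\setminus\{0\}$, and choose $g\in C_c(\real^d)$ with $\int g\,d\mu\ne0$. As $r\to0$, we have $r^{-d}\int g(x)h(x,r)dx\to|B(0,1)|\int g\,d\mu$. By H\"older's inequality, $\gamma_\mu(r)\ge cr^{\alpha d}$ for small $r$. Hence $[\mu]>0$, and $[\mu]=\infty$ if $\beta\ge\alpha d$.

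Now let $\beta\le d-1$, so that $d\ge2$, and let $\theta$ be a unit vector. As $r\to\infty$, $h((r+t)\theta,r)\to\mu\{y:\theta\cdot y>t\}$ for all but countably many $t\in\real$. Polar coordinates and Fatou's lemma give
$$
\liminf_{r\to\infty}r^{1-d}\gamma_\mu(r)\ge\int_{|\theta|=1}\int_\real|\mu\{y:\theta\cdot y>t\}|^\alpha dt\,d\theta .
$$
If the right-hand side were zero, almost all one-dimensional projections of $\mu$ would vanish, and so would $\widehat\mu$. It is therefore positive, and $[\mu]=\infty$.

If $d-1<\beta<\alpha d$, then $\cM_{\alpha,\beta}$ contains every bounded, compactly supported density with integral zero. When $\beta>d$, the integral need not vanish \cite[Proposition 2.3]{BD}.

Convergence in total variation implies pointwise convergence of $\gamma_\mu$. Thus $\cE$ is complete by Fatou's lemma, and the symmetric convex sets
$$
V_k=\{\mu\in\cE:\gamma_\mu(r)\le k(r^{\beta-1/k}\wedge r^{\beta+1/k})\text{ for all }r\}
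$$
are closed. They cover $\cM_{\alpha,\beta}$. Suppose that $V_k$ has an interior point. It then contains a ball around $0$. Take $\mu\in\cE\setminus\{0\}$, and let $a\to0$ if $\beta>d$, or $a\to\infty$ if $\beta<d$. By \eqref{eq:scale}, the measures $a^{(\beta-d)/\alpha}\mu^{0,a}$ stay bounded in $\cE$. Hence $a^\beta\gamma_\mu(r)\le C((ar)^{\beta-1/k}\wedge(ar)^{\beta+1/k})$. In the limit we get $\gamma_\mu=0$, a contradiction.
\CQFD

\medskip
\noindent{\bf Proof of Theorem \ref{theo:fdd}.}
Since $h$ is bounded and $n\to\infty$, \eqref{eq:G} shows that the characteristic exponent of $X_\rho(\mu)$ at $\theta\in\real$ is
\begin{equation}\label{eq:cf}
\int n^\alpha\Psi_G(\theta h/n)\,dx\,d\nu_\rho=-\int\psi(\theta h)\,dx\,d\nu_\rho+o(1)\int\gamma_\mu\,d\nu_\rho .
\end{equation}
The map $r\mapsto h(\cdot,r)$ is continuous in $L^1$. So $\gamma_\mu(r)$ and $\int\psi(\theta h(x,r))dx$ are continuous in $r$.

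If $[\mu]=\infty$, vague convergence gives $\int\gamma_\mu d\nu_\rho\to\infty$. The characteristic function then tends to $0$ at each $\theta\ne0$, and $|X_\rho(\mu)|\to\infty$ in probability.

Let $\mu\in\cE\setminus\{0\}$, so that $\beta>d-1$. By \eqref{eq:k},
$$
\|h_j(\cdot,r)\|_\alpha^\alpha\le C2^{j(d-1)}\int_1^2\gamma_\mu(2^{-j}rs)\,ds .
$$
By \eqref{eq:transport}, the norm of $h_j$ in $L^\alpha(dx\,\nu_\rho)$ is at most $C2^{-j(\beta-d+1)/\alpha}[\mu]$. Hence
\begin{equation}\label{eq:energy}
h=\sum_jh_j\ \text{ in }L^\alpha(dx\,\nu_\rho),\qquad\int\gamma_\mu\,d\nu_\rho\le C[\mu]^\alpha,
\end{equation}
with $C$ independent of $\mu$. The same computation, restricted to extreme radii, gives
$$
\Big(\int_{[\delta,1/\delta]^c}\gamma_\mu\,d\nu_\rho\Big)^{1/\alpha}
\le C\sum_j2^{-j(\beta-d+1)/\alpha}\Big(\int_{[2^{1-j}\delta,\,2^{-j}/\delta]^c}\gamma_\mu\,d\nu\Big)^{1/\alpha}.
$$
The right-hand side does not depend on $\rho$, and it tends to $0$ with $\delta$ by dominated convergence. Vague convergence now shows that \eqref{eq:cf} tends to $-\int\psi(\theta h)dx\,d\nu$, the exponent of $Z(\mu)$. Linearity in $\mu$ gives f.d.d. convergence.
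\CQFD

\subsection{Proof of Theorem \ref{theo:main}: sufficiency}

Let $\alpha<2$. By Lemma~\ref{lem:transfer} and monotone convergence, it is enough to prove \eqref{eq:comp} for a finite class $\cA$. We equip $\real^\cA$ with the maximum norm.

For a $\sigma$-finite measure $\pi$ and $g\in L^\alpha(\pi;\real^\cA)$, put
$$
T(g,\pi)=\ee\Big\|\sum_i\varepsilon_iu_i^{-1/\alpha}g(z_i)\Big\| .
$$
Here $(z_i,u_i)$ is a Poisson process with intensity $\pi(dz)du$, $u>0$, and the $\varepsilon_i$ are independent signs. This LePage series is the $L^1$ limit of its sums over increasing product sets of finite intensity. Its characteristic function is $\exp(-c\int|\theta\cdot g|^\alpha d\pi)$, $\theta\in\real^\cA$. In particular, $T(\cdot,\pi)$ is a continuous seminorm on $L^\alpha$, and
$$
T(h,dx\,\nu)=c\,\ee\|Z-Z'\|_\cA\le C\,\ee\|Z\|_\cA .
$$
We need two more properties.
\begin{description}
\item{(a)} If $\pi\le K\pi_1$, then $T(g,\pi)\le K^{1/\alpha}T(g,\pi_1)$. Indeed, passing from $\pi$ to $K\pi_1$ adds an independent centered vector.
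\item{(b)} If $P$ is a probability, $\tilde g\in L^\alpha(\pi\otimes P)$ and $g(z)=\int\tilde g(z,\cdot)dP$, then $T(g,\pi)\le T(\tilde g,\pi\otimes P)$. This is Jensen's inequality, conditionally on the $(z_i,u_i,\varepsilon_i)$.
\end{description}

\noindent{\bf Step 1: replacing the weights.}
This step is a classical use of series representations, see \cite{MP} and \cite[Chapter 5]{LT}. Let $\Lambda$ be the image of $2n^\alpha G$ under $m\mapsto|m|/n$. Then $\Lambda((t,\infty))\le Ct^{-\alpha}$, so
$$
R(u):=\inf\{t\ge0:\Lambda((t,\infty))\le u\}\le Cu^{-1/\alpha}.
$$
On $\cA$, the field $X_\rho-X'_\rho$ has the law of $\sum_i\varepsilon_iR(u_i)h(z_i)$ with $\pi=dx\,\nu_\rho$. The contraction principle \cite[Theorem 4.4]{LT} states that $\ee\|\sum\varepsilon_it_iy_i\|\le\ee\|\sum\varepsilon_iy_i\|$ when $|t_i|\le1$. Applying it conditionally on the points, we get
\begin{equation}\label{eq:step1}
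\ee\|X_\rho\|_\cA\le\ee\|X_\rho-X_\rho'\|_\cA\le C\,T(h,dx\,\nu_\rho).
\end{equation}
If $F\le C\nu$, then $\nu_\rho\le C\nu$ for all $\rho$, and (a) gives \eqref{eq:comp}.

\medskip
\noindent{\bf Step 2: replacing the radii.}
Let $\beta>\alpha(d-1)$. By \eqref{eq:hj}, $h_j(x,r)$ is the mean of
$$
\tilde g(x,r;y,s)=2^{jd}\|k_j\|_1\sgn(k_j(y))\,w(s)\,h(x-ry,2^{-j}rs)
$$
under the probability $P=|k_j(y)|\,dy\,ds/\|k_j\|_1$ on $\real^d\times[1,2]$. Let $\kappa_j$ be the image of $|w(s)|^\alpha ds\,\nu_\rho(dr)$ under $(r,s)\mapsto2^{-j}rs$. By \eqref{eq:transport}, $\kappa_j\le C2^{-j\beta}\nu$. In the characteristic function of the series built on $\tilde g$, the shift $ry$ disappears on integration in $x$. Thus (b), \eqref{eq:k} and (a) give
$$
T(h_j,dx\,\nu_\rho)\le2^{jd}\|k_j\|_1\,T(h,dx\,\kappa_j)\le C2^{j(d-1-\beta/\alpha)}\,T(h,dx\,\nu).
$$
These bounds are summable in $j$. Together with \eqref{eq:energy} and \eqref{eq:step1}, they prove \eqref{eq:comp}.
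\CQFD

\subsection{Proof of Theorem \ref{theo:main}: necessity}

We construct measures that recognize a single ball. Let $\omega_s$ be the uniform probability on $\{|y|=s\}$. For $0<\delta\le1/4$, set
$$
\mu_\delta=\frac1\delta\int_0^\delta(\omega_{1-t}-\omega_{1+t})\,dt .
$$
This measure has mass $0$, total variation $2$ and a density bounded by $C/\delta$. Since $\mu_\delta(B(0,1))=1$, there is $c_0>0$ such that
\begin{equation}\label{eq:focus}
\mu_\delta(B(x,r))\ge1/2\qquad\text{if }|x|+|r-1|\le c_0\delta .
\end{equation}

\begin{lemme}\label{lem:shell}
If $d\ge2$, then
\begin{align}
|\mu_\delta(B(x,r))|&\le C\delta^{1/2}\big(1+(|x|+|r-1|)^{-1/2}\big),&& r>0,\label{eq:sh1}\\
|\mu_\delta(B(x,r))|&\le Cr^{d-1}\min\big(r/\delta,(\delta/r)^{1/2}\big),&& r\le1/2.\label{eq:sh2}
\end{align}
If $d\ge1$ and $d-1<\beta<\alpha(d-1)+1$, then $[\mu_\delta]\le C\delta^c$.
\end{lemme}

\noindent{\bf Proof.}
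Let $d\ge2$ and $a=|x|$. We may assume that $\partial B(x,r)$ meets the shell $\{||y|-1|\le\delta\}$, since otherwise $\mu_\delta(B(x,r))=0$. Then
$$
|a-r|\le2,\qquad|r-1|\le a+\delta,\qquad|a-1|\le r+\delta .
$$
For $a>0$ and $|s-1|\le\delta$, we have $\omega_s(B(x,r))=\Phi(u(s))$, where $\Phi(u)=\omega_1\{y:y_1>u\}$ and
$$
u(s)=\frac{s^2+a^2-r^2}{2as},\qquad u'(s)=\frac{s^2-a^2+r^2}{2as^2}.
$$
On $(-1,1)$ we have $|\Phi'(u)|=C(1-u^2)^{(d-3)/2}$, so $\Phi$ is $\frac12$-H\"older on $\real$. Also $|u'|\le C(1+1/a)$. This proves \eqref{eq:sh1} when $a\ge\delta$, for then $a+|r-1|\le3a$. When $a<\delta$, we have $a+|r-1|\le3\delta$ and \eqref{eq:sh1} is trivial.

For $r\le\delta$, \eqref{eq:sh2} follows from the density bound. For $\delta\le r\le1/2$, we have $a\ge1/4$, $|u'|\le Cr$ and $1-u\le Cr^2$. On this range of $u$, the $\frac12$-H\"older constant of $\Phi$ is at most $Cr^{d-2}$. We obtain the bound $Cr^{d-2}(r\delta)^{1/2}$, which is \eqref{eq:sh2}.

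Integration in $x$ now gives, with $\gamma=\gamma_{\mu_\delta}$,
$$
\gamma(r)\le\begin{cases}
C(r+\delta)\,r^{\alpha(d-1)}\min\big(r/\delta,(\delta/r)^{1/2}\big)^\alpha,&r\le1/2,\\
C\delta^{\alpha/2}r^{d-1},&r>1/2.
\end{cases}
$$
With $\tau=\alpha(d-1)+1-\beta>0$, it follows that $[\mu_\delta]^\alpha\le C\delta^{(\tau\wedge\alpha)/2}$. If $d=1$, each of the two components of the shell has mass zero. Hence $\gamma(r)\le C\delta\min(1,r/\delta)^\alpha$ and $[\mu_\delta]^\alpha\le C\delta^{1-\beta}$.
\CQFD

\begin{lemme}\label{lem:detect}
Let $\alpha<2$ and $d-1<\beta\le\alpha(d-1)$. Let $W$ be a closed cube and $I=[a_0,a_1]$, with $0<a_0<a_1$. There is a finite class $\cA$ such that
$$
h^*\ge1/2\ \text{ on }W\times I,\qquad\ee\|Z\|_\cA\le C\big(|W|\nu(I)\big)^{1/\alpha},
$$
where $C$ does not depend on $W$ and $I$.
\end{lemme}

\noindent{\bf Proof.}
Note that $d\ge2$. Put $A=(|W|\nu(I))^{1/\alpha}$ and let $J$ be a large integer. Constants $C'$ may depend on $W$ and $I$, but not on $J$. Set
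$$
\mu=\frac1J\sum_{j=J+1}^{2J}\mu_{2^{-j}} .
$$
Let $\cA$ consist of the measures $\mu^{y,a}$, where $(y,a)$ runs through a $c_0a_04^{-J}$-net of $W\times I$ for the distance $|x-y|+|r-a|$. We can take $\#\cA\le C'4^{J(d+1)}$. By \eqref{eq:focus}, $h^*\ge1/2$ on $W\times I$. Also $h^*\le2$ everywhere.

For $r\le a_0/2$, the envelope vanishes for $x$ outside a fixed bounded set, and summing \eqref{eq:sh2} over $j$ gives
$$
h^*(x,r)\le C'J^{-1}r^{d-1}\min\big(1,\,4^Jr,\,(2^Jr)^{-1/2}\big).
$$
As $\beta\le\alpha(d-1)$, these radii contribute at most $C'J^{1-\alpha}$ to $\int(h^*)^\alpha dx\,d\nu$.

For $r>a_0/2$, the envelope vanishes unless $||x|-r|\le C'$. This region has finite measure because $\beta>d-1$. By \eqref{eq:sh1}, $h^*\to0$ pointwise outside $W\times I$ as $J\to\infty$. Dominated convergence shows that, for large $J$,
$$
\int(h^*)^\alpha dx\,d\nu\le(3A)^\alpha .
$$

Write $Z-Z'$ on $\cA$ as the compensated Poisson integral of $mh(x,r)$, with intensity $c\,dx\,\nu(dr)|m|^{-1-\alpha}dm$. The part coming from $\{|m|h^*>A\}$ has expected norm at most $CA^{1-\alpha}\int(h^*)^\alpha dx\,d\nu\le CA$. In the remaining part, the coordinate indexed by $\mu^{y,a}$ has jumps bounded by $A$. Its variance is at most
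$$
C\int\mu^{y,a}(B(x,r))^2\,(A/h^*)^{2-\alpha}dx\,d\nu\le CA^{2-\alpha}[\mu^{y,a}]^\alpha\le2^{-cJ}A^2
$$
for large $J$, by Lemma~\ref{lem:shell}. Here $c$ does not depend on $W$ and $I$. By Lemma~\ref{lem:poisson}-{\it ii)} and Jensen's inequality, the expected norm of this part is at most
$$
A\,\frac{1+\log(2\#\cA)}{cJ\log2}\le CA
$$
for large $J$. Since $\ee\|Z\|_\cA\le\ee\|Z-Z'\|_\cA$, the lemma follows.
\CQFD

\medskip
We now suppose that {\it ii)} fails, and we disprove {\it i)}.

\medskip
\noindent{\bf The case $\alpha<2$.}
Here $\beta\le\alpha(d-1)$, and no multiple of $\nu$ dominates $F$. By scaling, none dominates any $\nu_\rho$. Let $\rho_k$ tend to the limit value of $\rho$, and put $n_k=n(\rho_k)$. Choose a nondegenerate compact interval $I_k\subset(0,\infty)$, and then a cube $W_k$, such that
$$
\nu_{\rho_k}(I_k)\ge2^k\nu(I_k),\qquad n_k^\alpha|W_k|\,\nu_{\rho_k}(I_k)=1 .
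$$
Let $\cA_k$ be the class given by Lemma~\ref{lem:detect}, multiplied by $kn_k$. Then $\ee\|Z\|_{\cA_k}\le Ck2^{-k/\alpha}$, so $\cC=\bigcup_k\cA_k$ is admissible.

Under $\mathcal N_{\rho_k}$, the mean number of balls with $(x,r)\in W_k\times I_k$ and $|m|>m_0$ is $G(|m|>m_0)$. Each of them gives $X_{\rho_k}$ a jump of norm larger than $km_0/2$ on $\cA_k$. By Lemma~\ref{lem:poisson}-{\it i)}, $\pp(\|X_{\rho_k}\|_\cC>km_0/4)\ge c$ for all $k$. Thus $\cC$ is not a convergence class.

\medskip
\noindent{\bf The case $\alpha=2$.}
Take $\mu\in\cE\setminus\{0\}$ supported in $B(0,1)$, and a vector $y$ of length $6$. The class $\cC=\{(\log k)^{-2/3}\mu^{ky,1}:k\ge2\}$ is admissible, since the Gaussian tail bound gives $Z\in c_0$ almost surely.

Let $Y_k$ be the contribution to $(X_\rho-X'_\rho)(\mu^{ky,1})$ of the balls with radius in $[1,2]$. The $Y_k$ are i.i.d. symmetric compound Poisson variables. They are nondegenerate once $\nu_\rho([1,2])>0$. Indeed, $\gamma_\mu(r)>0$ for all $r$, because the Fourier transform of a ball is nonzero almost everywhere.

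Asking for a number of jumps proportional to $t$, all larger than a fixed positive constant, shows that $\pp(Y_k>t)\ge\exp(-O(t\log t))$ as $t\to\infty$, for fixed $\rho$. By the Borel--Cantelli lemma, $\sup_k(\log k)^{-2/3}Y_k=\infty$ almost surely. The contribution of the other balls is independent and symmetric. So $\|X_\rho-X'_\rho\|_\cC=\infty$ with probability at least $1/2$, and $\cC$ is not a convergence class.
\CQFD

\subsection{Proof of Proposition \ref{prop:sob}}

Suppose that $s$ is above the threshold. Choose $p_1>\max(p,\alpha)$, with conjugate exponent $q_1$, and $s_1<s$ such that $\beta/\alpha-d/p_1<s_1<d/q_1$. The Sobolev embedding gives
$$
g(x,r):=\|\ind_{B(x,r)\cap U}\|_{H^{-s_1,p_1}}\le C(r\wedge1)^{s_1+d/p_1}\ind_{\{|x|\le r+\sqrt d\}} .
$$
By \eqref{eq:tail}, $\int g^\alpha dx\,d\nu_\rho\le C$.

The space $H^{-s_1,p_1}$ is isomorphic to $L^{p_1}$, so it has Rademacher type $t=p_1\wedge2>\alpha$ \cite[Chapter 9]{LT}. Let $\cA\subset C_c^\infty(U)$ be a finite class whose members have norm at most $\eta$ in $H^{s_1,q_1}$. Then \eqref{eq:step1} gives
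$$
\ee\|X_\rho\|_\cA\le C\eta\,\ee\Big(\sum_iu_i^{-t/\alpha}g(z_i)^t\Big)^{1/t}
=C\eta\Big(\int g^\alpha dx\,d\nu_\rho\Big)^{1/\alpha}\le C\eta ,
$$
because the sum is a positive $(\alpha/t)$-stable variable. The bound extends to countable $\cA$. Since $\cC_{s,q}$ is precompact in $H^{s_1,q_1}$, the partition criterion and Theorem~\ref{theo:fdd} show that it is a convergence class.

Conversely, suppose that $\cC_{s,q}$ is admissible. Fix a nonzero function $\varphi_0\ge0$ in $C_c^\infty(B(0,1))$. For $r\le1$, a signed sum of $N$ disjointly supported bumps $\varphi_0((\cdot-x_i)/r)$ has $H^{s,q}$ norm at most $Cr^{-s}(Nr^d)^{1/q}$, by interpolation between integer orders. By density, we may use these functions, once normalized, when computing suprema over $\cC_{s,q}$.

Single bumps give $h^*(x,r)\ge cr^{s+d/p}$ for $x\in[1/4,3/4]^d$ and $r<1/4$. Lemma~\ref{lem:poisson}-{\it i)}, applied to $Z$ on finite subclasses, shows that $\int(h^*)^\alpha dx\,d\nu<\infty$. Hence $s>\beta/\alpha-d/p$.

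Next, let $\cA_r$ be the set of all signed sums of $N\asymp r^{-d}$ fixed disjoint bumps in $U$, multiplied by $cr^s$. By \eqref{eq:scale}, $\ee\|Z\|_{\cA_r}\ge cr^{s+(d-\beta)/\alpha}$. On the other hand, each $\varphi\in\cA_r$ satisfies $\ee|Z(\varphi)|\le Cr^s[\ind_U]$. If the partition in \eqref{eq:part} has $L$ cells, it follows that $\ee\|Z\|_{\cA_r}\le\eta+CLr^s$. Letting $r\to0$ and then $\eta\to0$, we get $s>(\beta-d)/\alpha$. The two conditions together are the stated inequality.
\CQFD

\subsection{Proof of Theorem \ref{theo:gauss}}

For {\it i)}, we show that the symmetrized field is conditionally subgaussian, outside an event of small probability. To reach the endpoint $\beta=2d-1$, we use a dyadic form of the argument behind Trudinger's exponential embedding \cite{Tr}.

\begin{lemme}\label{lem:cosh}
Let $\xi_l$, $l\ge0$, be random variables with $|\xi_l|\le b_l$ and $\ee\xi_l^2\le2^{-l}b_l^2$, where $\sum b_l^2<\infty$. Then
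$$
\log\ee\cosh\Big(\sum_l\xi_l\Big)\le C\sum_l2^{-l/2}b_l^2+\sum_lb_l\ind_{\{b_l>1/10\}} .
$$
\end{lemme}

\noindent{\bf Proof.}
Since $\cosh(u+v)\le e^{|u|}\cosh v$, we may assume that all $b_l\le1/10$. For $p\ge2$, we have $\|\xi_l\|_p\le2^{-l/p}b_l$. H\"older's inequality gives
$$
\ee\Big|\sum_l\xi_l\Big|^p\le\Big(\sum_l2^{-\frac l{2(p-1)}}\Big)^{p-1}\sum_l2^{-l/2}b_l^p
\le(3p)^{p-1}10^{2-p}\sum_l2^{-l/2}b_l^2 .
$$
Divide by $p!$ and sum over even $p$. The series converges because $3e<10$.
\CQFD

\medskip
\noindent{\bf Proof of i).}
Here $d<\beta<2d$. Fix a bounded set $K$, and let $\mathcal L$ be the space of measures in $\cE$ supported in $K$. We shall verify \eqref{eq:weakcomp}. Choose $\eta\in(0,1)$ and $q>\beta/(\beta-d)>2$ such that $G$ has a finite moment of order $(2+\eta)q$.

We can write
$$
Y(\mu):=(X_\rho-X'_\rho)(\mu)=n^{-1}\sum_i\varepsilon_im_i\,\mu(B(x_i,r_i)),
$$
where the Poisson intensity has been doubled. For $k\in\mathbb Z$ and a dyadic cube $Q$ of side $2^{-k}$, call $Q\times(2^{-k-1},2^{-k}]$ a cell of level $k$. Only the cells with $\mathrm{dist}(Q,K)\le2^{-k}$ contribute to $Y$, and we discard the others. There remain at most $C(1+2^{kd})$ cells of level $k$. By \eqref{eq:tail}, the mean number of points $(x_i,r_i)$ in each of them is at most $CN_k$, where
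$$
N_k=n^22^{k(\beta-d)} .
$$

\noindent{\bf Step 1: no cell is overloaded.}
For each cell, let $V$ be the sum of $(1+|m_i|)^{2+\eta}$ over its points. Let $\Omega_u$ be the event that $V\le uN_k$ for every $k$ and every cell of level $k$. We claim that, for large $u$,
\begin{equation}\label{eq:good}
\pp(\Omega_u^c)\le Cu^{-1/2}.
\end{equation}

If $N_k<1$, then $k<0$ and the number of cells of level $k$ is bounded. For each of them,
$$
\pp(V>uN_k)\le C\min(N_k,1/u)\le C(N_k/u)^{1/2}.
$$
The sum over these levels is at most $Cu^{-1/2}$.

If $N_k\ge1$, there are at most $CN_k^{d/(\beta-d)}$ cells of level $k$. Put $A=uN_k/(2q)$. The probability that some term of $V$ exceeds $A$ is at most $CN_kA^{-q}$. The sum of the other terms has mean and variance at most $CN_k$. By Lemma~\ref{lem:poisson}-{\it ii)}, it exceeds its mean by $qA$ with probability at most $e(CN_k/A^2)^q$. Hence $\pp(V>uN_k)\le Cu^{-q}N_k^{1-q}$ for large $u$. Since $q>1+d/(\beta-d)$, summing over the cells and levels proves \eqref{eq:good}.

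\medskip
\noindent{\bf Step 2: one ball.}
Let $\mathcal G$ be the $\sigma$-field generated by the number of points in each cell, together with their radii and weights. Then $\Omega_u\in\mathcal G$. Given $\mathcal G$, the signs and the centers are independent, and each center is uniform in its cube.

Fix $\mu\in\mathcal L$. For $j\in\mathbb Z$, define a measure $e_j$ on $\real^d$ by
$$
e_j(D)=\int_{2^{-j-1}}^{2^{1-j}}\int_Dh(x,r)^2dx\,\nu(dr),\qquad\text{so that}\quad\sum_je_j(\real^d)=2[\mu]^2 .
$$
Consider a ball with radius $r$ and weight $m$, in the cell of level $k$ over $Q$. Let $Q^*$ be the cube concentric with $Q$ and seven times as wide. For $x\in Q$ and $l\ge0$, we have $h_l(x,r)=\int k_l(y)g(x-ry)dy$, where
$$
g=2^{ld}\,\ind_{Q^*}\int_1^2w(s)h(\cdot,2^{-l}rs)\,ds .
$$
Because $\beta\ge2d-1$,
$$
\|g\|_2^2\le C2^{2ld}2^{-(k+l)\beta}e_{k+l}(Q^*)\le C2^{l}2^{-k\beta}e_{k+l}(Q^*).
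$$
The Cauchy--Schwarz inequality and \eqref{eq:k} give
$$
\sup_Qh_l(\cdot,r)^2\le C2^{kd-l}\|g\|_2^2,\qquad
\frac1{|Q|}\int_Qh_l(x,r)^2dx\le C2^{kd-l(d+1)}\|g\|_2^2 .
$$
Thus, conditionally on $\mathcal G$, Lemma~\ref{lem:cosh} applies to $\xi_l=n^{-1}mh_l(x,r)$ with
$$
b_l=C|m|\big(e_{k+l}(Q^*)/N_k\big)^{1/2}.
$$
Setting $\Theta(y)=\min(y^{1/2},y^{1+\eta/2})$, we also have
$$
b_l\ind_{\{b_l>1/10\}}\le C(1+|m|)^{2+\eta}\,\Theta\big(e_{k+l}(Q^*)/N_k\big).
$$

\noindent{\bf Step 3: summing over the balls.}
The function $\Theta$ is increasing, and $\Theta(Ly)\le L^2\Theta(y)$ for $L\ge1$. So, at the cost of a constant, a term involving $Q^*$ can be replaced by the sum of the same terms over the $7^d$ dyadic cubes that make up $Q^*$. By conditional independence and Fatou's lemma, we obtain on $\Omega_u$
$$
\log\ee\big[e^{Y(\mu)}\mid\mathcal G\big]\le Cu\sum_j\sum_{k\le j}\sum_Q\Big(2^{-(j-k)/2}e_j(Q)+N_k\Theta\big(e_j(Q)/N_k\big)\Big),
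$$
where $Q$ now runs through all dyadic cubes of side $2^{-k}$.

Fix $j$. The first terms add up to at most $Ce_j(\real^d)$. For the second terms, let $Q_k(x)$ be the dyadic cube of side $2^{-k}$ containing $x$, and put $y_k(x)=e_j(Q_k(x))/N_k$. Their sum equals
$$
\int\sum_{k\le j}\min\big(y_k(x)^{-1/2},y_k(x)^{\eta/2}\big)\,e_j(dx).
$$
The cubes are nested, so $y_{k+1}\le2^{d-\beta}y_k$. The integrand is therefore bounded by two geometric series, hence by a constant. Summing over $j$, we conclude that
\begin{equation}\label{eq:subg}
\ee\big[e^{Y(\mu)}\mid\mathcal G\big]\le e^{Cu[\mu]^2}\qquad\text{on }\Omega_u,\text{ for all }\mu\in\mathcal L .
\end{equation}

\noindent{\bf Step 4: comparison with $Z$.}
We use Talagrand's comparison theorem, a consequence of the majorizing measure theorem (\cite{Ta}, \cite[Section 12.3]{LT}). It states that if $(Z_t)$ is a centered Gaussian process and
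$$
\ee e^{\theta(Y_s-Y_t)}\le\exp\big(\theta^2\ee(Z_s-Z_t)^2/2\big)\qquad\text{for all }\theta,s,t,
$$
then $\ee\sup Y_t\le C\,\ee\sup Z_t$, with a universal constant.

Let $\cA\subset\mathcal L$ be finite, and apply this theorem on $\cA\cup(-\cA)$. Since $\ee Z(\mu)^2=2\sigma^2[\mu]^2$, \eqref{eq:subg} gives $\ee[\|Y\|_\cA\mid\mathcal G]\le C\sqrt u\,\ee\|Z\|_\cA$ on $\Omega_u$. With \eqref{eq:good}, we get
$$
\pp\big(\|Y\|_\cA>u\,\ee\|Z\|_\cA\big)\le Cu^{-1/2}.
$$
By \eqref{eq:energy}, $\ee X_\rho(\mu)^2\le C(\ee\|Z\|_\cA)^2$ for each $\mu\in\cA$. So $|X'_\rho(\mu)|\le u\,\ee\|Z\|_\cA$ with probability at least $1/2$ when $u$ is large. Conditioning on $X_\rho$, we deduce
$$
\pp\big(\|X_\rho\|_\cA>2u\,\ee\|Z\|_\cA\big)\le2\,\pp\big(\|Y\|_\cA>u\,\ee\|Z\|_\cA\big)\le Cu^{-1/2}.
$$
This is \eqref{eq:weakcomp}, and Lemma~\ref{lem:transfer} concludes the proof.

\medskip
\noindent{\bf Proof of ii).}
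For $j\ge2$, let $\cA_j$ consist of the measures $j\,(\mu_{2^{-j}})^{y,a}$, where $(y,a)$ runs through a $c_02^{-j}$-net of $[0,1]^d\times[1,2]$ with at most $C2^{j(d+1)}$ points. Lemma~\ref{lem:shell} and the Gaussian maximal inequality give $\ee\|Z\|_{\cA_j}\le Cj^{3/2}2^{-cj}$. Thus $\cC=\bigcup_j\cA_j$ is local and admissible.

By \eqref{eq:focus}, the envelope of $\cA_j$ is at least $j/2$ on $[0,1]^d\times[1,2]$. Letting $j\to\infty$ in Lemma~\ref{lem:poisson}-{\it i)}, we get
$$
\pp(\|X_\rho\|_\cC=\infty)\ge\tfrac14\Big(1-e^{-n^2\nu_\rho([1,2])\,G(|m|>m_0)}\Big)\longrightarrow\tfrac14 .
$$

\noindent{\bf Proof of iii).}
There is $0<\kappa<2\beta/(\beta-d)$ such that $G(|m|>t)\ge t^{-\kappa}$ along a sequence $t\to\infty$. Let $\mu$ be the uniform probability on $B(0,1)$. For $j\ge1$, let $\cA_j$ consist of the measures $j^{-2}2^{-j(\beta-d)/2}\mu^{y,2^{-j}}$, where $y$ runs through a $2^{-j}$-net of $[0,1]^d$ with at most $C2^{jd}$ points. By \eqref{eq:scale}, $\ee\|Z\|_{\cA_j}\le Cj^{-3/2}$. Thus $\cC=\bigcup_j\cA_j$ is local and admissible.

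For $t$ in the above sequence, take $\rho=t^{-\kappa/\beta}$, and $j$ with $2^{1-j}\le\rho<2^{2-j}$. Consider the balls with center in $[0,1]^d$, radius larger than $\rho$ and $|m|>t$. Their mean number is at least $F((1,\infty))\log(1/\rho)$. Each of them contains the support of a member of $\cA_j$. It therefore gives $X_\rho$ a jump of norm at least
$$
c\,(\log(1/\rho))^{-5/2}\rho^{(\beta-d)/2-\beta/\kappa},
$$
which tends to infinity. By Lemma~\ref{lem:poisson}-{\it i)}, $\|X_\rho\|_\cC$ is not tight along this sequence.
\CQFD

\end{document}
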